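\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{defi}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ima}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lp}{\mathsf{L}}
\newcommand{\SU}{\mathsf{SU}}
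\newcommand{\Spin}{\mathsf{Spin}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Boundary Models from Charged Weyl Operators]
{Boundary Models for Lattices and Loop Groups\\ from Charged Weyl Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bischoff's theorem that H\"older continuous symmetric
inner functions yield elements of the Longo--Witten semigroup of the conformal
net of an even lattice, and hence models in boundary quantum field theory. The
net is generated by Weyl operators labelled by charge densities. An inner
function acts on the densities as a Fourier multiplier and preserves the Weyl
relations and the vacuum state, so the GNS construction supplies the unitary.
The argument also removes the diagonal form previously imposed on the function.
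We recover the models for simply laced loop groups at level~1 and for
$\Spin(m)$ at level~2.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Algebraic quantum field theory describes a model by the von Neumann algebras of
its local observables. For a chiral conformal theory these form a conformal net
$\A$ on the real line. Longo and Rehren \cite{LR04} used such a net to describe
a boundary conformal theory on the Minkowski half-plane. Longo and Witten
\cite{LW11} then showed that every element of a certain semigroup $\cE(\A)$ of
unitaries gives a local, time-translation covariant net on the half-plane.
Producing models in this framework thus means producing elements of $\cE(\A)$.

For the net $\A_F$ of Abelian currents with values in a Euclidean space $F$,
each symmetric inner function $\varphi$ gives such an element, the second
quantization $\Gamma(\varphi(P))$. It is harder to extend this unitary to the
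net $\A_L\supset\A_F$ of an even lattice $L\subset F$. In rank one this was done
in \cite[Section 3.4]{LW11}, under a H\"older condition at $p=0$. Bischoff
\cite{Bi12} treated all even lattices, with one scalar function for each
orthogonal summand of $L$, and deduced models for loop groups. His proof is the
only one known to us. It presents $\A_L(0,\infty)$ as a crossed product by $L$
and reduces the extension problem to three systems of equations for unitaries
$z_i$ attached to a basis of $L$: an intertwining relation, a compatibility
between basis vectors, and a compatibility with the translation cocycles. These
are then solved by calculations with Weyl operators.

The purpose of this article is to prove the theorem without any of these steps.
We treat neutral and charged generators of $\A_L$ alike, as Weyl operators
$W(\xi)$ labelled by charge densities $\xi$, and define the unitary, up to a
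lattice phase, by
\[
  V\,W(\xi)\Omega=W(\varphi\xi)\Omega,\qquad
  \widehat{\varphi\xi}(p)=\varphi(p)\hat\xi(p).
\]
The symplectic form and the vacuum state involve the densities only through the
pointwise products $\langle\hat\xi(p),\hat\xi'(p)\rangle$, which the unitary
matrix $\varphi(p)$ preserves. Translations are Fourier multipliers and commute
with $\varphi$. Finally, $\varphi$ does not move supports to the left. The one
analytic point is that the symplectic form makes sense for the non-smooth
densities $\varphi\xi$; this is Lemma \ref{lem:sigma}. Since no basis of $L$
enters, $\varphi$ may be any matrix-valued symmetric inner function satisfying
the H\"older condition.

The tools have a long history. Charged fields were realized as Weyl operators of
step functions in \cite{SW70} and \cite{Se81}; see also \cite{BMT88}. Extending
the Fock state by zero to infrared singular test functions is the method of
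non-regular representations \cite{AMS93,Ci09}. The H\"older condition is due to
\cite{LW11}, and both \cite{LW11} and \cite{Bi12} obtain their unitary from a
vacuum preserving endomorphism. What we add is a class of charged densities on
which the inner function acts directly.

Section \ref{sec:prelim} recalls the semigroup and the inner functions. In
Section \ref{sec:cft} we write the lattice net in Weyl form and enlarge the
class of densities. Section \ref{sec:bqft} contains the main result, Theorem
\ref{thm:main}, and its consequences for loop groups. No result of \cite{Bi12}
is used.

\section{Preliminaries on the Longo--Witten Semigroup}\label{sec:prelim}
\subsection{Semigroup and Boundary Nets}
By a conformal net $\A$ we mean a local M\"obius covariant net of von Neumann
algebras on $S^1=\RR\cup\{\infty\}$. We write $\Omega$ for its vacuum, $U$ for
the representation of the M\"obius group and $T(t)$ for the translations. The
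vacuum is cyclic and separating for each $\A(I)$, and Haag duality
$\A(I)'=\A(I')$ holds \cite{GF93}.

\begin{defi}
The semigroup $\cE(\A)$ consists of the unitaries $V$ which fix $\Omega$,
commute with $T$, and are such that $V\A(I_2)V^*$ commutes with $\A(I_1)$ for
all bounded open intervals $I_1<I_2$ of $\RR$.
\end{defi}
The last condition is equivalent to $V\A(0,\infty)V^*\subset\A(0,\infty)$
\cite[Lemma 3.1]{LW11}.

\begin{prop}[{\cite[Proposition 3.3]{LW11}}]\label{prop:LW}
For $V\in\cE(\A)$, the algebras
\[
  \A_V(\mathcal O)=\A(I_1)\vee V\A(I_2)V^*,\qquad
  \mathcal O=\{(t,x):t-x\in I_1,\ t+x\in I_2\},\quad I_1<I_2,
\]
form a local, time-translation covariant net on the half-plane $x>0$.
\end{prop}
We call $\A_V$ a \emph{boundary net}. The following lemma (cf.\
\cite[Section 4.4]{Bi12}) passes to subnets.

\begin{lem}\label{lem:restrict}
Let $\cB\subset\A$ be a conformal subnet with vacuum Hilbert space $\cK$, and
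let $V\in\cE(\A)$ satisfy $V\cK=\cK$. Then $V|_\cK\in\cE(\cB|_\cK)$, and $\Ad V$
extends the corresponding endomorphism of $\cB(0,\infty)$.
\end{lem}
\begin{proof}
The subspace $\cK$ reduces $V$, $T$ and every $\cB(I)$, so the defining
properties pass to the restrictions. Hence for $b\in\cB(0,\infty)$ there is
$b'\in\cB(0,\infty)$ which agrees with $VbV^*$ on $\cK$. Both operators lie in
$\A(0,\infty)$, for which $\Omega$ is separating, so they are equal.
\end{proof}

\subsection{H\"older Continuous Inner Functions}
Throughout, $L$ is a positive definite even lattice, $\Aut L$ is its group of
isometries and $F=L\otimes_\ZZ\RR$. The scalar product
$\langle\cdot,\cdot\rangle$ is extended to $F_\CC=F\otimes_\RR\CC$, antilinearly
in the first variable.

\begin{defi}
A \emph{symmetric inner function} is the boundary value
$\varphi:\RR\to\mathrm{End}(F_\CC)$ of a bounded analytic function on the upper
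half-plane such that $\varphi(p)$ is unitary and
$\varphi(-p)=\overline{\varphi(p)}$ for almost all $p$. It is \emph{H\"older
continuous at $0$ with value $R\in\Aut L$} if
\begin{equation}\label{eq:holder}
  \int_0^1\|\varphi(p)-R\|^2\,\frac{\dd p}{p}<\infty .
\end{equation}
\end{defi}

\begin{example}
Let $L=L_1\oplus\dots\oplus L_k$ be an orthogonal decomposition, and let
$\varphi_1,\dots,\varphi_k$ be scalar symmetric inner functions with
$|\varphi_j(p)-1|^2/|p|$ locally integrable. Then
\begin{equation}\label{eq:diagonal}
  \varphi(p)\alpha=\varphi_j(p)R\alpha\qquad(\alpha\in L_j)
\end{equation}
satisfies \eqref{eq:holder}. These are the functions treated in \cite{Bi12}. An
example which is in general not of this form is
$\varphi(p)=1-E+\frac{1+\ima p}{1-\ima p}E$, where $E$ is any orthogonal
projection of $F$.
\end{example}

\section{Conformal Field Theory -- Charged Weyl Operators}\label{sec:cft}
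\subsection{Lattice Nets on the Real Line}
We recall the definition of $\A_L$ from \cite{Se81}, \cite[Section 9.5]{PS86}
and \cite[Section 3]{DX06}. Fix a bimultiplicative map
$\varepsilon:L\times L\to\{\pm1\}$ with
$\varepsilon(\alpha,\alpha)=(-1)^{\langle\alpha,\alpha\rangle/2}$, so that
\begin{equation}\label{eq:eps}
  \varepsilon(\alpha,\beta)/\varepsilon(\beta,\alpha)
  =(-1)^{\langle\alpha,\beta\rangle}.
\end{equation}
A smooth loop in the torus $F/2\pi L$ is written $\e^{\ima f}$, where
$f(\theta+2\pi)=f(\theta)+2\pi\Delta_f$ with $\Delta_f\in L$. The vacuum
representation $\pi_0$ of these loops, on a Hilbert space $\Hil_L$, is
projective with cocycle $\varepsilon(\Delta_f,\Delta_g)\e^{\ima S(f,g)}$, where
\[
  S(f,g)=\frac1{4\pi}\int_0^{2\pi}\langle f',g\rangle\,\dd\theta
  +\frac12\langle\Delta_f,g(0)\rangle .
\]
The expectation $(\Omega,\pi_0(\e^{\ima f})\Omega)$ vanishes for
$\Delta_f\neq0$. For $\Delta_f=0$ it equals
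$\exp(-\frac12\sum_{k\geq1}k|f_k|^2)$, where $f=\sum_k f_k\e^{\ima k\theta}$. The
algebra $\A_L(I)$ is generated by the loops supported in $I$. This is a
conformal net, and $\Ad U(g)$ sends $\pi_0(\gamma)$ to a multiple of
$\pi_0(\gamma\circ g^{-1})$ for every loop $\gamma$.

We pass to the line by $x=-\cot(\theta/2)$ and put
$\hat\rho(p)=\int\e^{\ima px}\rho(x)\,\dd x$. For
$\rho,\rho'\in\cD:=C_c^\infty(\RR,F)$ define the \emph{charge}
$q(\rho)=\int\rho$ and
\[
  \sigma(\rho,\rho')=\frac\pi2\iint\sign(y-x)
  \langle\rho(x),\rho'(y)\rangle\,\dd x\,\dd y,\qquad
  \|\rho\|^2=\int_0^\infty|\hat\rho(p)|^2\,\frac{\dd p}p .
\]
Let $\cD_L$ and $\cD_0$ consist of the densities with charge in $L$ and with
charge $0$, respectively. For $\rho\in\cD_L$ we set
\[
  W(\rho)=\e^{\ima\pi|q(\rho)|^2/4}\,\pi_0(\e^{\ima f}),\qquad
  f(x)=2\pi\int_{-\infty}^x\rho .
\]
Thus $\Delta_f=q(\rho)$, and for a bounded open interval $I$ the algebra
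$\A_L(I)$ is generated by the $W(\rho)$ with $\supp\rho\subset I$. We abbreviate
$q=q(\rho)$, $q'=q(\rho')$ and $\rho_t=\rho(\,\cdot\,-t)$.

\begin{lem}\label{lem:weyl}
For $\rho,\rho'\in\cD_L$ we have
\begin{align}
  W(\rho)W(\rho')&=\varepsilon(q,q')\,\e^{-\ima\sigma(\rho,\rho')}\,
    W(\rho+\rho'),\label{eq:W1}\\
  (\Omega,W(\rho)\Omega)&=
    \begin{cases}\e^{-\|\rho\|^2/2}&q=0,\\ 0&q\neq0,\end{cases}\label{eq:W2}\\
  T(t)W(\rho)T(t)^*&=W(\rho_t).\label{eq:W3}
\end{align}
\end{lem}
\begin{proof}
For the step functions $f,g$ of $\rho,\rho'$,
\[
  S(f,g)=\pi\iint_{y<x}\langle\rho(x),\rho'(y)\rangle\,\dd x\,\dd y
  =\frac\pi2\langle q,q'\rangle-\sigma(\rho,\rho').
\]
The phase in the definition of $W$ absorbs the first term, which gives
\eqref{eq:W1}. For $q=0$, both $\sum_{k\geq1}k|f_k|^2$ and $\|\rho\|^2$ equal the
M\"obius invariant integral
$\frac1{8\pi^2}\iint|f(x)-f(y)|^2(x-y)^{-2}\,\dd x\,\dd y$. This gives
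\eqref{eq:W2}.

For $g(x)=ax+b$ with $a>0$, put $g_*\rho=a^{-1}\rho\circ g^{-1}$ and write
$\Ad U(g)(W(\rho))=\chi_g(\rho)W(g_*\rho)$. The map $g_*$ preserves $q$,
$\sigma$ and $\|\cdot\|$. Hence $\chi_g$ is a character of $\cD_L$ by
\eqref{eq:W1}, and it is trivial on $\cD_0$ by \eqref{eq:W2}. So it is a
character of $L$, and $\chi_{gh}=\chi_g\chi_h$. Translations are commutators in
the $ax+b$ group, and \eqref{eq:W3} follows.
\end{proof}

The map $\rho\mapsto\hat\rho|_{\RR_+}$ embeds $\cD_0$ into the one-particle space
$\fh=L^2(\RR_+,\dd p/p\,;F_\CC)$, on which the translations are generated by the
operator $P$ of multiplication by $p$. The image is dense. Indeed, every element
of $C_c^\infty((0,\infty),F_\CC)$ comes from the derivative of an $F$-valued
Schwartz function, and that function can be approximated by elements of $\cD$.
The operators $W(\rho)$ with $\rho\in\cD_0$ generate the subnet $\A_F$ of Abelian
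currents. Its vacuum Hilbert space $\Hil_F\subset\Hil_L$ is the Fock space over
$\fh$, and the $W(\rho)\Omega$ are normalized coherent vectors.

\subsection{Square Integrable Charge Densities}
Inner functions do not preserve $\cD$, so a larger space is needed.

\begin{defi}
Let $X$ be the real vector space of all $\xi\in L^2(\RR,F)$ whose support is
bounded below and for which there is a vector $q(\xi)\in F$ with
\[
  \int_0^1|\hat\xi(p)-q(\xi)|^2\,\frac{\dd p}p<\infty .
\]
We put $X_L=\{\xi\in X:q(\xi)\in L\}$ and $X_0=\{\xi\in X:q(\xi)=0\}$.
\end{defi}
The vector $q(\xi)$ is unique because $\dd p/p$ has infinite mass near $0$. It is
linear in $\xi$, translation invariant, and extends the charge on
$\cD\subset X$. As before, $X_0$ embeds into $\fh$.

For $\delta>0$ and $\xi,\xi'\in L^2(\RR,F)$, Plancherel's theorem gives two
expressions for a damped version of $\sigma$:
\begin{align}
  \sigma_\delta(\xi,\xi')
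  &:=\frac\pi2\iint\sign(y-x)\,\e^{-\delta|x-y|}
     \langle\xi(x),\xi'(y)\rangle\,\dd x\,\dd y\label{eq:sx}\\
  &\phantom{:}=\im\int_0^\infty\langle\hat\xi(p),\hat\xi'(p)\rangle\,
     \frac{p\,\dd p}{p^2+\delta^2}.\label{eq:sp}
\end{align}
This form is antisymmetric and translation invariant.

\begin{lem}\label{lem:sigma}
The limit $\sigma=\lim_{\delta\downarrow0}\sigma_\delta$ exists on $X\times X$.
It is the previous form on $\cD$, and it is $\im(\cdot,\cdot)_\fh$ on $X_0$. If
$\rho\in\cD$ is supported in $(-\infty,a]$ and $\xi\in X$ in $[a,\infty)$, then
\begin{equation}\label{eq:leftright}
  \sigma(\rho,\xi)=\frac\pi2\langle q(\rho),q(\xi)\rangle .
\end{equation}
\end{lem}
\begin{proof}
On $\cD$ and on $X_0$, apply dominated convergence to \eqref{eq:sx} and
\eqref{eq:sp}, respectively. For \eqref{eq:leftright} we may take $a=0$. Then
\eqref{eq:sx} factorizes:
\[
  \sigma_\delta(\rho,\xi)=\frac\pi2\Big\langle\int\e^{\delta x}\rho(x)\,\dd x,\
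  \int\e^{-\delta|y|}\xi(y)\,\dd y\Big\rangle .
\]
The first integral tends to $q(\rho)$. By Plancherel's theorem, the second is
the mean of $\hat\xi$ for the probability measure
$\frac1\pi\frac{\delta\,\dd p}{p^2+\delta^2}$. By the Cauchy--Schwarz inequality,
its squared distance from $q(\xi)$ is at most
\[
  \frac2\pi\int_0^\infty|\hat\xi(p)-q(\xi)|^2\,\frac{\delta\,\dd p}{p^2+\delta^2}.
\]
This tends to $0$ by dominated convergence, since
$\delta/(p^2+\delta^2)\leq\min(p^{-1},p^{-2})$ for $\delta\leq1$.

For arbitrary $\xi,\xi'\in X$, choose $\rho,\rho'\in\cD$ with the same respective
charges, supported to the left of both $\xi$ and $\xi'$. Then
\[
  \sigma_\delta(\xi,\xi')=\sigma_\delta(\xi-\rho,\xi'-\rho')
  +\sigma_\delta(\rho,\xi')-\sigma_\delta(\rho',\xi)-\sigma_\delta(\rho,\rho'),
\]
and each term on the right converges by one of the cases above.
\end{proof}

\subsection{Extension of the Weyl Operators}
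Let $\cG$ be the group $X_L\times\TT$ with product
\[
  (\xi,z)(\xi',z')=\big(\xi+\xi',\
  zz'\,\varepsilon(q(\xi),q(\xi'))\,\e^{-\ima\sigma(\xi,\xi')}\big).
\]
Put $\omega(\xi,z)=z\,\e^{-\|\xi\|^2/2}$ for $\xi\in X_0$, and $\omega(\xi,z)=0$
otherwise. On the subgroup $X_0\times\TT$ this is the Fock vacuum state, by Lemma
\ref{lem:sigma}. Hence $\omega$ is positive definite on $\cG$, because its Gram
matrices are block diagonal with respect to the cosets of this subgroup. We write
its GNS representation as $(\xi,z)\mapsto z\widetilde W(\xi)$, with cyclic vector
$\widetilde\Omega$.

\begin{lem}\label{lem:total}
Let $Y\subset X_L$ be a subgroup such that $q(Y)=L$ and $Y\cap X_0$ is dense in
$\fh$. Then the vectors $\widetilde W(y)\widetilde\Omega$, $y\in Y$, are total.
\end{lem}
\begin{proof}
Write $\xi\in X_L$ as $y+h$ with $y\in Y$ and $h\in X_0$, and choose
$h_n\in Y\cap X_0$ with $h_n\to h$ in $\fh$. Then
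\[
  (\widetilde W(h_n)\widetilde\Omega,\widetilde W(h)\widetilde\Omega)
  =\e^{\ima\im(h_n,h)}\,\e^{-\|h-h_n\|^2/2}\longrightarrow1 .
\]
So $\widetilde W(y)\widetilde W(h_n)\widetilde\Omega\to
\widetilde W(y)\widetilde W(h)\widetilde\Omega$. Up to phases, these vectors are
$\widetilde W(y+h_n)\widetilde\Omega$ and $\widetilde W(\xi)\widetilde\Omega$.
\end{proof}

Take $Y=\cD_L$. By Lemma \ref{lem:total} and the Reeh--Schlieder property,
$\widetilde W$ and $W$ give two cyclic representations of the subgroup
$\cD_L\times\TT$. They have the same state by \eqref{eq:W2}, so they are
unitarily equivalent. We identify them and drop the tildes. Thus $W(\xi)$ is now
a unitary on $\Hil_L$ for every $\xi\in X_L$, and \eqref{eq:W1} and \eqref{eq:W2}
remain valid.

As for any GNS representation, an endomorphism $\Phi$ of $\cG$ which fixes $\TT$
and preserves $\omega$ defines an isometry $V_\Phi$ of $\Hil_L$ by
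\begin{equation}\label{eq:gns}
  V_\Phi W(g)\Omega=W(\Phi g)\Omega,\qquad\text{where } W(\xi,z):=zW(\xi).
\end{equation}
It satisfies $V_\Phi W(g)=W(\Phi g)V_\Phi$ and $V_\Phi V_\Psi=V_{\Phi\Psi}$. For
example, $\tau_t(\xi,z)=(\xi_t,z)$ gives $V_{\tau_t}=T(t)$, since by
\eqref{eq:W3} the two operators agree on the total set $W(\cD_L)\Omega$.

\section{Boundary Quantum Field Theory -- Models from Inner Functions}
\label{sec:bqft}
\subsection{Models for Lattices}
An isometry $R\in\Aut L$ preserves $\varepsilon$ only up to a coboundary, which
we fix as usual. By \eqref{eq:eps}, the bimultiplicative map
$\varepsilon(R\alpha,R\beta)/\varepsilon(\alpha,\beta)$ is symmetric. Taking
logarithms on a basis, we write it as $\e^{\ima b(\alpha,\beta)}$ with $b$ real,
symmetric and bilinear. Then $\kappa(\alpha)=\e^{\ima b(\alpha,\alpha)/2}$
satisfies
\begin{equation}\label{eq:kappa}
  \kappa(\alpha)\kappa(\beta)\,\varepsilon(R\alpha,R\beta)
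  =\kappa(\alpha+\beta)\,\varepsilon(\alpha,\beta).
\end{equation}
For $R=1$ we take $\kappa=1$.

\begin{thm}\label{thm:main}
Let $L$ be an even lattice and $\varphi$ a symmetric inner function which is
H\"older continuous at $0$ with value $R\in\Aut L$. Define $\varphi\xi$ by
$\widehat{\varphi\xi}=\varphi\hat\xi$. Then there is $V_\varphi\in\cE(\A_L)$ with
\[
  V_\varphi W(\xi)V_\varphi^*=\kappa(q(\xi))\,W(\varphi\xi),\qquad
  q(\varphi\xi)=Rq(\xi)\qquad(\xi\in X_L).
\]
Its restriction to $\Hil_F$ is $\Gamma(\varphi(P))\in\cE(\A_F)$, and
$\Ad V_\varphi$ extends the corresponding endomorphism of $\A_F(0,\infty)$ to
$\A_L(0,\infty)$.
\end{thm}
\begin{proof}
Let $\xi\in X$ have charge $q$ and support in $[a,\infty)$. The function
$\varphi\xi\in L^2$ is $F$-valued because $\varphi$ is symmetric. It is supported
in $[a,\infty)$ by the Paley--Wiener theorem, since $\varphi$ is bounded and
analytic in the upper half-plane. Moreover
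\[
  |\varphi(p)\hat\xi(p)-Rq|\leq|\hat\xi(p)-q|+\|\varphi(p)-R\|\,|q|,
\]
so \eqref{eq:holder} shows that $\varphi\xi\in X$ and $q(\varphi\xi)=Rq$.

Since $\varphi(p)$ is unitary, $\varphi$ preserves $\|\cdot\|$. By \eqref{eq:sp}
it preserves each $\sigma_\delta$, and hence $\sigma$. Together with
\eqref{eq:kappa}, this says that
\[
  \Phi(\xi,z)=\big(\varphi\xi,\ \kappa(q(\xi))\,z\big)
\]
is an endomorphism of $\cG$ which fixes $\TT$ and preserves $\omega$. Let
$V_\varphi=V_\Phi$ be the isometry \eqref{eq:gns}. It is onto by Lemma
\ref{lem:total} applied to $Y=\varphi\cD_L$, because $RL=L$ and
$\varphi(P)\cD_0$ is dense in $\fh$. It fixes $\Omega$, and it commutes with
$T(t)$ because $\Phi$ commutes with $\tau_t$.

Now let $\rho,\rho'\in\cD_L$ be supported in $I_1$ and $I_2$, where $I_1<I_2$.
Then $V_\varphi W(\rho')V_\varphi^*$ is a multiple of $W(\xi)$, where
$\xi=\varphi\rho'$ is still supported to the right of $I_1$. With
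$n=\langle q(\rho),q(\xi)\rangle\in\ZZ$, equations \eqref{eq:W1}, \eqref{eq:eps}
and \eqref{eq:leftright} give
\[
  W(\rho)W(\xi)=(-1)^n\,\e^{-\ima\pi n}\,W(\xi)W(\rho)=W(\xi)W(\rho).
\]
Hence $V_\varphi\in\cE(\A_L)$.

Finally, for $h\in X_0$ the unitary $V_\varphi$ maps the coherent vector
$W(h)\Omega$ to $W(\varphi h)\Omega$. So it restricts to $\Gamma(\varphi(P))$ on
$\Hil_F$, and Lemma \ref{lem:restrict} gives the remaining assertions.
\end{proof}

With Proposition \ref{prop:LW} we obtain the boundary models.

\begin{cor}\label{cor:lattice}
Every $\varphi$ as in Theorem \ref{thm:main} yields a boundary net
$(\A_L)_{V_\varphi}$. In particular, for $L=L_1\oplus\dots\oplus L_k$ there is
such a net for every $k$-tuple of scalar functions as in \eqref{eq:diagonal}.
\end{cor}

\begin{rmk}
For $R=1$ we have $V_\varphi V_\psi=V_{\varphi\psi}$, and different functions give
different nets on $\Hil_L$. Indeed, if the nets coincide, then
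$V_\varphi^*V_\psi$ commutes with $U$ \cite[Proposition 3.2 and Corollary
3.4]{LW11}. The function $\varphi(p)^*\psi(p)$ is then dilation invariant, hence
constant on $p>0$, and the constant is $1$ by \eqref{eq:holder}.
\end{rmk}

\subsection{Models for Simply Laced Loop Groups at Level 1}
Let $G$ be a compact, connected, simply connected Lie group whose simple factors
are of type A, D or E. Let $L$ be its root lattice, so that $F/2\pi L$ is a
maximal torus. The level~1 vacuum representation of $\Lp G$ defines a conformal
net $\A_{G,1}$ \cite{GF93}. By Segal's theorem \cite[Proposition 4.4]{Se81} (see
also \cite[Chapter 13]{PS86}), this representation acts on $\Hil_L$, with the
same vacuum, and restricts to $\pi_0$ on the loops in the torus. Hence
$\A_L(I)\subset\A_{G,1}(I)$. Locality of $\A_{G,1}$ and Haag duality of $\A_L$
give
\[
  \A_{G,1}(I)\subset\A_{G,1}(I')'\subset\A_L(I')'=\A_L(I).
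\]
This is the known equality $\A_{G,1}=\A_L$ (cf.\ \cite[Section 3.5]{Bi12}), and
it has the following consequence.

\begin{cor}
Every $\varphi$ as in Theorem \ref{thm:main} gives an element of $\cE(\A_{G,1})$
and a boundary net associated with $\A_{G,1}$. In particular, one may prescribe a
H\"older continuous scalar symmetric inner function for each simple factor of
$G$.
\end{cor}

\subsection{Models for an Orbifold}
Let $m\geq3$, $G=\SU(m)$ and $L=A_{m-1}$. Through
$\Spin(m)\to\mathsf{SO}(m)\subset\SU(m)$, the group $\Lp\Spin(m)$ acts on
$\Hil_L$ at level~2, where levels refer to the form $-\frac12\mathrm{tr}$ on
$\mathfrak{so}(m)$. We use the classical branching rule that $\Hil_L$ is the sum
of exactly two irreducible representations of $\Lp\Spin(m)$, one of them the
vacuum representation (\cite[Section 4]{KW88}; see also \cite[Section 6]{KMPX15}).

Complex conjugation on $\SU(m)$ is implemented by a unitary involution
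$\Theta\neq1$ which fixes $\Omega$ and commutes with $\Lp\Spin(m)$. Its two
eigenspaces are therefore the two irreducible summands. So $\A_{\Spin(m),2}$ is
a subnet of $\A_L$ whose vacuum Hilbert space is $\cK=\ker(\Theta-1)$. This is
the orbifold description given in \cite{Xu00} for even $m$.

\begin{prop}
Let $\varphi$ be as in Theorem \ref{thm:main} with $R=1$, for example a H\"older
continuous scalar function. Then $V_\varphi$ restricts to an element of
$\cE(\A_{\Spin(m),2})$, and so yields a boundary net associated with $\Spin(m)$
at level~2.
\end{prop}
\begin{proof}
Complex conjugation inverts the diagonal torus, so
$\Theta W(\rho)\Theta^*=\chi(\rho)W(-\rho)$ for $\rho\in\cD_L$, with a phase
$\chi(\rho)$. As in Lemma \ref{lem:weyl}, equations \eqref{eq:W1} and
\eqref{eq:W2} show that $\chi$ is a character of $\cD_L/\cD_0=L$. Then
$\Psi(\xi,z)=(-\xi,\chi(q(\xi))z)$ is an automorphism of $\cG$ preserving
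$\omega$, and $V_\Psi=\Theta$ because the two agree on $W(\cD_L)\Omega$. Clearly
$\Psi$ commutes with $\Phi(\xi,z)=(\varphi\xi,z)$. Thus $V_\varphi$ commutes with
$\Theta$, so $V_\varphi\cK=\cK$. Now apply Lemma \ref{lem:restrict} and
Proposition \ref{prop:LW}.
\end{proof}

\section{Conclusions and Outlook}
The Longo--Witten unitaries of a lattice net arise in the same way as those of
the current net: a Fourier multiplier preserves a Weyl system and its vacuum
state. Each hypothesis on $\varphi$ has a single role. Symmetry keeps the
densities real, unitarity preserves the symplectic form and the state,
analyticity preserves support in a half-line, and the H\"older condition makes
$\varphi$ act on the charges by $R$.

Two questions from \cite{Bi12} are not addressed here. Functions such as
$\e^{-\ima t/p}$ violate \eqref{eq:holder} and do not act on $X_L$. For loop
groups at higher level, Lemma \ref{lem:restrict} applies whenever $V_\varphi$
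preserves the vacuum Hilbert space of the subnet, and it remains to decide for
which matrix-valued $\varphi$ this happens.

\end{document}
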